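\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spreading Information via General Networks:\\ When Is the Seed Irrelevant?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner informs a seed, and the news travels over unreliable links to agents who need to coordinate. Awaya and Krishna (2024) showed that in acyclic networks the choice of seed has no effect on approximate common knowledge. We allow cycles, one-way links and unequal loss probabilities. Outside a degenerate case, the seed is irrelevant \emph{if and only if} the network is \emph{balanced}: each agent's outgoing links are as likely to all fail as her incoming links. We also treat agents who see who informed them, pairs of seeds and random seeds.
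\end{abstract}

\section{Introduction}

A policymaker who relies on word of mouth to promote a new technology must decide whom to tell first. Finding well-placed individuals is costly, so it is useful to know when the choice has any consequence. Awaya and Krishna (2024) identified a case in which it has none. Suppose that the technology pays off only if everyone adopts it, and that every message is lost with the same probability. If the network is a forest with one seed in each tree, then the extent of approximate common knowledge, and with it the best attainable rate of adoption, depends neither on the forest nor on the seeds.

Most social networks are not forests. Friends have friends in common, some ties are more reliable than others, and some carry news in only one direction. In this paper we allow all three features and determine the networks in which the seed is irrelevant.

We find that acyclicity is not what is needed. The seed is irrelevant when every agent is as well connected as a speaker as she is as a listener. This includes all networks with symmetric links, however many cycles they have. If the condition fails at even one agent, then the seed matters.

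An example shows both sides of the result.

\subsection{Example}

Four agents decide simultaneously whether to adopt a technology at a cost $c$. An adopter earns $1$ if the technology is useful and all four adopt, and nothing otherwise. If it is useful, the planner sends a message to one agent, the seed, and every agent who gets the message passes it on. Each transmission fails with a small probability $\eps$. Write $q=1-\eps$.

Unless $c$ is very small, no uninformed agent adopts. Among informed agents, the seed is the least confident that everyone has heard. So adoption can be sustained exactly when $c\leq R_{s}$, where $R_{s}$ is the probability that a message held by the seed $s$ reaches everyone.

\paragraph{A. A one-way ring.}
The links are $1\to2\to3\to4\to1$. Every seed has $R_{s}=q^{3}$, just as in a tree with four agents.

\paragraph{B. Adding a two-way link.}
Add the links $1\to3$ and $3\to1$ to the ring. Agent $1$ now has twice as many links as agent $2$. If $1$ is the seed, everyone hears when $1\to2$ and $3\to4$ work, along with at least one of $1\to3$ and $2\to3$. If $2$ is the seed, everyone hears when $2\to3$ and $3\to4$ work, along with at least one of $3\to1$ and $4\to1$. Either way the probability is $q^{2}(1-\eps^{2})$, and by symmetry the same is true of seeds $3$ and $4$. The seed is still irrelevant.

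\paragraph{C. Adding a one-way link.}
Add only $1\to3$ to the ring. Then $R_{1}=q^{2}(1-\eps^{2})$, whereas $R_{3}=q^{3}$. For costs between these numbers, seeding $1$ sustains adoption and seeding $3$ does not.\medskip

In A and B, each agent has as many outgoing links as incoming ones. In C this is not so. In general, call a network \emph{balanced} if, for each agent, the probability that all her outgoing links fail equals the probability that all her incoming links fail. Suppose that links between agents are at least as reliable as the planner's, and set aside the degenerate case in which losses are so frequent that messages never affect common beliefs. Our main result, Theorem~\ref{T:main}, then says:\medskip

\emph{The prospects for coordination are the same for every seed if and only if the network is balanced.}\medskip

The harder half is the ``only if.'' The numbers $R_{s}$ are complicated polynomials in the loss probabilities, and one might expect them to coincide by accident in some unbalanced networks. We show that this never happens. The proof deforms the network into the one with all links reversed and uses convexity along the way.

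As in the theorem of Awaya and Krishna, agents in Theorem~\ref{T:main} know only whether they have been informed. In a network with cycles they might also learn something from who told them and when. Theorem~\ref{T:records} shows that with symmetric links such knowledge changes nothing, at any cost at which a forest can sustain adoption. We also show that, with symmetric links, the choice of a \emph{pair} of seeds is irrelevant only in the complete network with equal losses. Finally, in every connected balanced network a lottery over seeds does better than a fixed seed.

\subsection{Related literature}

The model and the question come from Awaya and Krishna (2024). So does the argument by which uninformed agents are ruled out one link at a time, which descends from Rubinstein (1989). They examine cycles, multiple seeds and random seeds through examples with two or four agents, and Section~\ref{S:other} returns to each of these. Chwe (2000) and Rospuskova, Tamuz and Zhang (2026) study, in different models, how networks shape higher-order knowledge.

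The probability $R_{s}$ is known in combinatorics as rooted reliability. With equal losses it is determined by the greedoid polynomial. Perrot and Pham (2016) and Chan (2018) proved that in a balanced (Eulerian) directed graph this polynomial does not depend on the root. T\'othm\'er\'esz (2022) gave a geometric proof, and Grinberg and Liber (2025) prove related identities. Proposition~\ref{P:balanced} is this known fact with unequal losses, and we include a short proof for completeness.

A weak converse follows from the Markov chain tree theorem (see Anantharam and Tsoucas, 1989). If $R_{s}$ is independent of $s$ for \emph{every} value of a common loss probability, then letting that probability tend to one shows that all roots have equally many spanning trees, which forces balance. This says nothing about a given network with given losses. Proposition~\ref{P:unbalanced} proves the converse at each fixed vector of loss probabilities, and to our knowledge it is new. Its proof draws on two existing ideas. The ``sources'' used there are, up to the direction of links, the minimal clusters of Gorodezky and Pak (2014) and Guo and Jerrum (2019). The alternating sums over disjoint families, with their recursion and convexity properties, belong to the theory of the independence polynomial developed by Shearer (1985) and Scott and Sokal (2005). What we add is the interpolation between a network and its reversal.

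\subparagraph{Organization of the paper}
Section~\ref{S:model} describes the model. Section~\ref{S:main} proves the main result, and Section~\ref{S:game} translates it to the adoption game. Section~\ref{S:other} considers observed senders, multiple seeds, random seeds and links less reliable than the planner's. Appendix~\ref{A:beliefs} contains two lemmas on beliefs, and Appendix~\ref{A:other} contains the proofs for Section~\ref{S:other}.

\section{Model}\label{S:model}

The state of nature $\theta$ is $g$ with probability $\rho\in(0,1)$ and $b$ otherwise. It is known only to a planner, labeled $0$. The agents are $\I=\{1,\dots,I\}$.

A \emph{network} assigns a loss probability $\eps_{ij}\in(0,1]$ to each ordered pair of distinct agents. There is a \emph{link} $i\to j$ if $\eps_{ij}<1$. The agents are divided into \emph{components} $V^{1},\dots,V^{K}$ with no links between them. We assume that within a component there is a directed path from each member to every other, so that any member can serve as its seed. The network is \emph{symmetric} if $\eps_{ij}=\eps_{ji}$ for all $i,j$. It is \emph{balanced} if
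\[
\prod_{j\neq i}\eps_{ij}=\prod_{j\neq i}\eps_{ji}\qquad\text{for every }i\in\I .
\]
Every symmetric network is balanced.

A \emph{seeding} $s=(s^{1},\dots,s^{K})$ selects one agent from each component. The network and the seeding are commonly known. In state $b$ nothing is sent. In state $g$ the planner sends each seed a message, which is lost with probability $\eps\in(0,1)$. Let $q=1-\eps$. An agent who gets a message is \emph{informed} and forwards it once along each of her outgoing links. All losses are independent. Equivalently, each link $i\to j$ is independently \emph{open} with probability $1-\eps_{ij}$, and each link from the planner to a seed with probability $q$. An agent is then informed if $\theta=g$ and an open path leads to her from the planner.

Until Section~\ref{S:weak} we assume that word of mouth is at least as reliable as the planner's message:
\begin{equation}\label{E:reliable}
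\eps_{ij}\leq\eps\qquad\text{for every link }i\to j .
\end{equation}

Agent $i$ observes only $x_{i}\in\{y,n\}$, which says whether she is informed. In particular, it makes no difference whether messages are sent back to their senders. The model of Awaya and Krishna is the case of a symmetric network whose components are trees, with equality in (\ref{E:reliable}).

\paragraph{Common beliefs}
The set $\Omega$ of states of the world consists of $(b,n,\dots,n)$ and all $(g,x_{1},\dots,x_{I})$. Let $G$ be the event $\theta=g$, let $Y_{i}\subseteq G$ be the event that $i$ is informed, and let $N_{i}$ be the complement of $Y_{i}$. Write $Y^{\ast}=\bigcap_{i}Y_{i}$.

For $p\in(0,1]$ and an event $E$, let $B^{p}(E)$ be the event that every agent, given her information, assigns probability at least $p$ to $E$. As in Monderer and Samet (1989), $G$ is \emph{common $p$-believed} on
\[
C^{p}(G)=B^{p}(G)\cap B^{p}(B^{p}(G))\cap\cdots .
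\]
We use two standard facts:\footnote{Each iterate of $B^{p}$ is an intersection of events that are each determined by one agent's information. So the iterates decrease, and they are eventually constant because $\Omega$ is finite. This gives (\ref{E:fixed}). Fact (\ref{E:evident}) follows by induction from the monotonicity of $B^{p}$.}
\begin{gather}
C^{p}(G)=B^{p}(C^{p}(G))\subseteq B^{p}(G),\label{E:fixed}\\
E\subseteq B^{p}(E)\cap B^{p}(G)\quad\text{implies}\quad E\subseteq C^{p}(G).\label{E:evident}
\end{gather}
We say that \emph{seeding is irrelevant} if, for every $p$, both $C^{p}(G)$ and its probability are the same under all seedings.

\paragraph{Notation}
The \emph{reach} $R_{i}$ of agent $i$ is the probability that open paths lead from $i$ to all other members of her component. Define
\[
\alpha=\frac{\rho\eps}{1-\rho+\rho\eps},\qquad\beta(s)=q^{K-1}\prod_{k=1}^{K}R_{s^{k}} .
\]
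Then $\Pr[Y^{\ast}]=\rho q\beta(s)$. An uninformed seed assigns probability $\alpha$ to $G$, and an informed seed assigns probability $\beta(s)$ to $Y^{\ast}$. Each component contains a spanning tree directed away from its seed, so (\ref{E:reliable}) gives $\beta(s)\geq q^{I-1}$.

\section{Irrelevance of seeding}\label{S:main}

\begin{theorem}\label{T:main}
Seeding is irrelevant if and only if either the network is balanced or $\beta(s)\leq\alpha$ for every seeding $s$. In particular, when $\alpha<(1-\eps)^{I-1}$, seeding is irrelevant if and only if the network is balanced.
\end{theorem}

The second alternative is the degenerate case mentioned in the Introduction. In it, $C^{p}(G)$ is always $\Omega$ or $\varnothing$. The condition $\alpha<(1-\eps)^{I-1}$, which excludes it, is the ``small $\eps$'' case of Awaya and Krishna.

\subsection{Proof of Theorem \ref{T:main}}

We first express common beliefs in terms of reach. We then show that reach is constant on each component exactly when the network is balanced.

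\subsubsection{Common beliefs and reach}

\begin{proposition}\label{P:formula}
For any network and any seeding $s$,
\begin{equation}\label{E:formula}
C^{p}(G)=
\begin{cases}
\Omega & \text{if }p\leq\alpha,\\
Y^{\ast} & \text{if }\alpha<p\leq\beta(s),\\
\varnothing & \text{if }p>\max\{\alpha,\beta(s)\}.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The two beliefs
\begin{equation}\label{E:beliefs}
\Pr[G\mid N_{i}]=\frac{\rho-\Pr[Y_{i}]}{1-\Pr[Y_{i}]},\qquad\Pr[Y^{\ast}\mid Y_{i}]=\frac{\Pr[Y^{\ast}]}{\Pr[Y_{i}]}
\end{equation}
are both decreasing in $\Pr[Y_{i}]$. An agent can be informed only if her seed is, so $\Pr[Y_{i}]\leq\rho q$, with equality for seeds. The minima over $i$ of the two beliefs are therefore $\alpha$ and $\beta(s)$.

\emph{Case 1: $p\leq\alpha$.} Lemma~\ref{L:common}(i) gives $C^{p}(G)=\Omega$.

\emph{Case 2: $p>\alpha$.} By Lemma~\ref{L:links}, the inclusion $C^{p}(G)\subseteq Y_{j}$ holds for each seed $j$ and passes along every link. Hence $C^{p}(G)\subseteq Y^{\ast}$. Parts (iii) and (iv) of Lemma~\ref{L:common} now give (\ref{E:formula}).
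\end{proof}

In a forest with equal losses, $\beta(s)=q^{I-1}$, so this recovers the theorem of Awaya and Krishna.

\subsubsection{Balanced networks}

Fix a component $V$, and write $A^{c}=V\setminus A$ for $A\subseteq V$. For disjoint $A,A'\subseteq V$, let
\[
L(A,A')=\prod_{i\in A,\,j\in A'}\eps_{ij}
\]
be the probability that no link from $A$ to $A'$ is open. The \emph{imbalance} of $i$ is
\[
\delta_{i}=\sum_{j\neq i}\left(\log\eps_{ji}-\log\eps_{ij}\right).
\]
It is positive when $i$ is better connected as a speaker than as a listener, and the network is balanced when all imbalances are zero. Let $\delta(A)=\sum_{i\in A}\delta_{i}$. The terms for pairs inside $A$ cancel, so
\begin{equation}\label{E:cut}
L(A,A^{c})=e^{-\delta(A)}L(A^{c},A)\qquad\text{and}\qquad\delta(V)=0 .
\end{equation}
Neither of the next two propositions uses (\ref{E:reliable}).

\begin{proposition}\label{P:balanced}
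If $\delta_{i}=0$ for all $i\in V$, then all members of $V$ have the same reach.
\end{proposition}

\begin{proof}
For $i\in A$, let $R_{i}(A)$ be the probability that $i$ reaches all of $A$ by open paths inside $A$. Fix distinct $i,j\in V$, and let $H$ be the event that every member of $V$ is reached from $i$ or from $j$.

Suppose that the set reached from $i$ is $A\neq V$. This means that $i$ reaches all of $A$ inside $A$ and that no open link leaves $A$. Then $H$ occurs if and only if $j\in A^{c}$ and $j$ reaches all of $A^{c}$ inside $A^{c}$. The three requirements involve disjoint sets of links, so
\[
\Pr[H]=R_{i}+\sum_{A:\,i\in A,\,j\notin A}R_{i}(A)\,L(A,A^{c})\,R_{j}(A^{c}).
\]
Exchanging the roles of $i$ and $j$ and subtracting,
\[
R_{i}-R_{j}=\sum_{A:\,i\in A,\,j\notin A}R_{i}(A)R_{j}(A^{c})\left[L(A^{c},A)-L(A,A^{c})\right].
\]
By (\ref{E:cut}), every term is zero.
\end{proof}

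\subsubsection{Unbalanced networks}

In an unbalanced network the terms of the last sum can have both signs, and we must rule out that they cancel for all pairs at once. We do so by showing that reach is always positively correlated with imbalance.

\begin{proposition}\label{P:unbalanced}
For every $i\in V$,
\begin{equation}\label{E:key}
\sum_{j\in V}\delta_{j}R_{j}\;\geq\;R_{i}\,L(V\setminus\{i\},\{i\})\left(e^{-\delta_{i}}-1+\delta_{i}\right).
\end{equation}
Consequently, if some $\delta_{i}\neq0$, then the members of $V$ do not all have the same reach.
\end{proposition}

\begin{proof}
The last statement follows from (\ref{E:key}). If reach were constant, the left side would be zero because $\delta(V)=0$, while the right side is positive when $\delta_{i}\neq0$. We prove (\ref{E:key}) in four steps.

\medskip\emph{Step 1: Sources.} Call a nonempty set $A\subseteq V$ a \emph{source} if its members all reach one another by open paths inside $A$, and no open link enters $A$. If $\kappa_{A}$ is the probability of the first requirement, then $A$ is a source with probability $\kappa_{A}L(A^{c},A)$. For singletons, $\kappa_{A}=1$.

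The sources are the strongly connected components of the graph of open links that have no incoming link. So distinct sources are disjoint, and every agent is reached from some source. It follows that $j$ reaches all of $V$ if and only if there is exactly one source and it contains $j$. Also, whether $A$ is a source depends only on links that end in $A$. For pairwise disjoint sets these events are therefore independent.

For $t\in[0,1]$ and $U\subseteq V$, define
\[
\pi_{A}(t)=\kappa_{A}L(A^{c},A)\,e^{-t\delta(A)},\qquad Z_{U}(t)=\sum_{\mathcal{F}}\prod_{A\in\mathcal{F}}\left(-\pi_{A}(t)\right).
\]
Here $\mathcal{F}$ ranges over the families of pairwise disjoint nonempty subsets of $U$, and the empty family contributes $1$. The properties just noted give
\begin{equation}\label{E:expect}
Z_{U}(t)=\mathbb{E}\Bigg[\prod_{\text{sources }A\subseteq U}\left(1-e^{-t\delta(A)}\right)\Bigg],
\end{equation}
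as one sees by expanding the product.

\medskip\emph{Step 2: The endpoints.} By (\ref{E:expect}), $Z_{U}(0)$ is the probability that $U$ contains no source. This is zero for $U=V$. It is positive for $U\neq V$, since $V$ is the only source when all links are open. For $U=V\setminus\{i\}$ it is the probability that every source contains $i$, which is $R_{i}$. Next, differentiate (\ref{E:expect}) at $t=0$ with $U=V$. Every factor vanishes at $t=0$, so only outcomes with exactly one source $A$ contribute, and each contributes $\delta(A)$. Thus
\begin{equation}\label{E:zero}
Z_{V\setminus\{i\}}(0)=R_{i},\qquad Z_{V}'(0)=\sum_{j\in V}\delta_{j}R_{j}.
\end{equation}

Now consider the reversed network, in which $\eps_{ij}$ and $\eps_{ji}$ are exchanged for all pairs. It still has $V$ as a component, and it has the same numbers $\kappa_{A}$. By (\ref{E:cut}), $\pi_{A}(1)=\kappa_{A}L(A,A^{c})$ is the probability that $A$ is a source of the reversed network. So $Z_{U}(1)$ is that network's value of $Z_{U}(0)$. We conclude that
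\begin{equation}\label{E:ends}
\text{for }t\in\{0,1\}:\qquad Z_{V}(t)=0\quad\text{and}\quad Z_{U}(t)>0\text{ for all }U\neq V .
\end{equation}

\medskip\emph{Step 3: Convexity.} A positive function is \emph{log-convex} if its logarithm is convex. Such functions are convex, and their sums and products are log-convex. We claim that for every $U\subsetneq V$:
\begin{equation}\label{E:claim}
\text{on }[0,1],\quad Z_{U}>0\text{ and }Z_{U\setminus\{i\}}/Z_{U}\text{ is log-convex for each }i\in U .
\end{equation}
This is true of $U=\varnothing$, since $Z_{\varnothing}=1$. Let $i\in U\subseteq V$, and suppose that (\ref{E:claim}) holds for all proper subsets of $U$. Sorting families by which of their sets, if any, contains $i$, we obtain
\begin{equation}\label{E:rec}
Z_{U}=Z_{U\setminus\{i\}}\,(1-h),\qquad\text{where}\quad h=\sum_{A:\,i\in A\subseteq U}\pi_{A}\,\frac{Z_{U\setminus A}}{Z_{U\setminus\{i\}}}.
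\end{equation}
Remove the members of $A\setminus\{i\}$ from $U\setminus\{i\}$ one at a time. This writes the ratio in (\ref{E:rec}) as a product of ratios $Z_{W\setminus\{j\}}/Z_{W}$ with $j\in W\subseteq U\setminus\{i\}$, so it is log-convex. The function $\pi_{A}$ is either zero or a positive multiple of an exponential. Hence each term of $h$ is zero or log-convex. The term for $A=\{i\}$ is $\pi_{\{i\}}>0$, so $h$ is log-convex.

If $U\neq V$, then (\ref{E:ends}) and (\ref{E:rec}) give $h(0)<1$ and $h(1)<1$. By convexity, $h<1$ on all of $[0,1]$, so $Z_{U}>0$ there. Moreover, $Z_{U\setminus\{i\}}/Z_{U}=1/(1-h)$ is log-convex, because $\log h$ is convex and $x\mapsto-\log(1-e^{x})$ is increasing and convex for $x<0$. This proves (\ref{E:claim}) by induction.

\medskip\emph{Step 4: The whole component.} Apply (\ref{E:rec}) with $U=V$. By Step 3, $h-\pi_{\{i\}}$ is convex, and by (\ref{E:ends}), $h(0)=h(1)=1$. A differentiable convex function $f$ satisfies $f(1)-f(0)-f'(0)\geq0$. Therefore
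\begin{align*}
-h'(0)=h(1)-h(0)-h'(0)&\geq\pi_{\{i\}}(1)-\pi_{\{i\}}(0)-\pi_{\{i\}}'(0)\\
&=L(V\setminus\{i\},\{i\})\left(e^{-\delta_{i}}-1+\delta_{i}\right).
\end{align*}
Since $h(0)=1$, differentiating (\ref{E:rec}) gives $Z_{V}'(0)=-Z_{V\setminus\{i\}}(0)\,h'(0)$. Together with (\ref{E:zero}), this is (\ref{E:key}).
\end{proof}

We can now finish the proof of Theorem~\ref{T:main}. If the network is balanced, then $\beta(s)$ does not depend on $s$, by Proposition~\ref{P:balanced}. So neither (\ref{E:formula}) nor $\Pr[Y^{\ast}]=\rho q\beta(s)$ does. If $\beta(s)\leq\alpha$ for all $s$, then the middle case of (\ref{E:formula}) never arises, and seeding is again irrelevant.

Suppose that neither condition holds. Let $s$ maximize $\beta$, so that $\beta(s)>\alpha$. By Proposition~\ref{P:unbalanced}, some seeding $s'$ has $\beta(s')<\beta(s)$. At $p=\beta(s)$, the event $C^{p}(G)$ is $Y^{\ast}$ under $s$ and has positive probability, while under $s'$ it is empty. \qed

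\subsection{Networks equivalent to forests}

By Proposition~\ref{P:formula}, a balanced network affects common beliefs only through the single number $\beta$. This identifies the largest class of networks to which the conclusion of Awaya and Krishna applies without change.

\begin{corollary}\label{C:forest}
Suppose that every link has loss probability $\eps$ and that $\alpha<q^{I-1}$. A network gives the same $C^{p}(G)$ as a forest on $\I$, with the same probability, for all $p$ and all seedings, if and only if there is exactly one directed path from each agent to each other member of her component.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:formula}, the requirement is that $\beta(s)=q^{I-1}$ for all $s$. The reach $R_{i}$ is the probability that some spanning tree of $i$'s component $V$, directed away from $i$, is open. It equals $q^{|V|-1}$ if there is only one such tree, and it is larger otherwise. Every directed path from $i$ extends to such a tree, and two different trees give two different paths to some agent. So the tree is unique if and only if the paths from $i$ are unique.
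\end{proof}

Among symmetric networks, only forests qualify. With one-way links, so do rings and trees of rings joined at single agents.

\section{The adoption game}\label{S:game}

In the adoption game, each agent observes her information and decides whether to pay a cost $c\in(0,1)$. An adopter earns $1$ if $\theta=g$ and everyone adopts, and nothing otherwise. The connection with common beliefs that Awaya and Krishna found in forests holds in all networks.

\begin{proposition}\label{P:game}
For any network and seeding, the highest equilibrium probability that everyone adopts is $\Pr[C^{c}(G)]$. So when $\alpha<q^{I-1}$, this probability is independent of the seeding at every cost if and only if the network is balanced.
\end{proposition}

\begin{proof}
Fix an equilibrium, possibly mixed. Let $E$ be the event that every agent has information at which she adopts with positive probability. With such information she must assign probability at least $c$ to $G\cap E$. By (\ref{E:evident}), $E\subseteq C^{c}(G)$. It remains to attain this bound in each case of (\ref{E:formula}).

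If $C^{c}(G)=\Omega$, then everyone always assigns probability at least $c$ to $G$, and always adopting is an equilibrium. If $C^{c}(G)=\varnothing$, never adopting attains the bound. If $C^{c}(G)=Y^{\ast}$, let each agent adopt exactly when informed. An informed agent is willing to do so by (\ref{E:fixed}). An uninformed agent is a seed or has an incoming link, so by Lemma~\ref{L:links} her gross payoff from adopting is at most $\alpha<c$.

The last statement follows from the proof of Theorem~\ref{T:main}.
\end{proof}

\section{Other information and seedings}\label{S:other}

We now relax the remaining assumptions in turn. The proofs are in Appendix~\ref{A:other}.

\subsection{Observed senders}\label{S:records}

Let the network be symmetric, and suppose that each message takes one period to travel. The planner sends at date $0$. When an agent is first reached, she writes once to all her neighbors except those whose messages have just reached her. Her message includes a copy of everything she has received so far. An agent's \emph{record} lists all the messages she ever receives, with their senders, dates and contents.

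Each agent knows whether she is informed, and she may observe any further function of her record. A state of the world now specifies $\theta$ and the fate of every message. In a forest with one seed per tree, an informed agent has only one possible record, so this too extends the model of Awaya and Krishna.

\begin{theorem}\label{T:records}
Let the network be symmetric, and let the planner seed any fixed set of agents that meets every component. Whatever the agents observe of their records,
\[
C^{p}(G)=Y^{\ast}\qquad\text{for }\alpha<p\leq(1-\eps)^{I-1}.
\]
With one seed per component, $C^{p}(G)=\Omega$ for $p\leq\alpha$, and $\Pr[C^{p}(G)]$ is independent of the seeding for all $p\leq\max\{\alpha,(1-\eps)^{I-1}\}$.
\end{theorem}

Thus, with one seed per component, \emph{every} symmetric network produces common $p$-belief on the same event as a forest, at every $p$ for which a forest produces it at all. The proof of Proposition~\ref{P:game} applies in this range as well, so no symmetric network has a lower best rate of adoption than a forest with losses $\eps$.

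Awaya and Krishna give an example in which a cycle with observed senders does worse than a line. There, the agent opposite the seed never passes the message on. Theorem~\ref{T:records} shows that the disadvantage disappears once she forwards it as the others do.

The bound $(1-\eps)^{I-1}$ in the first statement cannot be raised, as forests show. Above it, observing senders can make the seed matter.

\begin{claim}\label{C:example}
Let agents $1,2,3$ form a triangle and let $4$ be linked only to $1$. Let all links be symmetric with loss probability $\eps$, and let agents observe their full records. If $p=q^{3}(1+2\eps)>\alpha$, then $\Pr[C^{p}(G)]$ is higher with seed $4$ than with seed $1$.
\end{claim}

\subsection{Multiple seeds}

From here on, agents again observe only whether they are informed. With one seed, every connected symmetric network has the irrelevance property. With two, almost none does.

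\begin{proposition}\label{P:two}
Let the network be symmetric with one component, and suppose that $I\geq3$ and $\alpha<q^{I-1}$. Then $C^{p}(G)$ and its probability are the same for all pairs of seeds, at every $p$, if and only if all the $\eps_{ij}$ are equal.
\end{proposition}

\subsection{Random seeds}

Let the network have one component, with $I\geq2$. The planner draws a single seed from a lottery $\mu$. Agents know $\mu$ but not its outcome. Let $r_{si}$ be the probability of an open path from $s$ to $i$, with $r_{ii}=1$, and define
\[
m(\mu)=\max_{i}\sum_{s}\mu_{s}r_{si}.
\]

\begin{proposition}\label{P:random}
\emph{(i)} Formula (\ref{E:formula}) holds with $\alpha$ and $\beta(s)$ replaced by
\[
\alpha(\mu)=\frac{\rho\,(1-q\,m(\mu))}{1-\rho q\,m(\mu)},\qquad\beta(\mu)=\frac{\sum_{s}\mu_{s}R_{s}}{m(\mu)} .
\]

\emph{(ii)} In a balanced network, a lottery that minimizes $m$ maximizes $\Pr[C^{p}(G)]$ for all $p$ at once. Every nondegenerate lottery does at least as well as a fixed seed for all $p$, and strictly better for some $p$.

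\emph{(iii)} In a tree with symmetric links and loss probability $\eps$, let $n_{i}$ be the number of neighbors of $i$. Then
\[
\min_{\mu}m(\mu)\geq\frac{2-\eps}{2+(I-2)\eps},
\]
with equality if and only if $(n_{i}-1)q\leq1$ for all $i$. In that case the unique minimizer has $\mu_{i}$ proportional to $1-(n_{i}-1)q$.
\end{proposition}

Under optimal random seeding, then, the trees that satisfy $(n_{i}-1)q\leq1$ for all $i$ are equivalent to one another and better than all other trees. The line is always among them. In these trees the best lottery favors the agents with the \emph{fewest} neighbors.

\subsection{Weak links}\label{S:weak}

Finally, return to one fixed seed per component and drop (\ref{E:reliable}). One new phenomenon arises. For $A\subseteq\I$, write $Y_{A}=\bigcap_{i\in A}Y_{i}$. Given a seeding, call a nonempty set $A\neq\I$ an \emph{enclave} if $\Pr[Y_{A}\mid N_{j}]>\alpha$ for every $j\notin A$. For instance, with two agents joined by fixed links, the seed forms an enclave when $\eps$ is small enough.

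\begin{proposition}\label{P:weak}
For arbitrary loss probabilities, seeding is irrelevant if and only if no seeding has an enclave and, in addition, either the network is balanced or $\beta(s)\leq\alpha$ for all $s$. Formula (\ref{E:formula}) holds for all $p\geq\rho$ whether or not there are enclaves.
\end{proposition}

\section{Conclusion}

A planner who needs everyone to coordinate gains nothing from knowing who is central, as long as links are reliable and the network is balanced. What makes the seed matter is a gap between how well agents are heard and how well they hear. By Proposition~\ref{P:unbalanced}, those with a positive gap have greater reach, on a weighted average, than those with a negative one. We have not described common beliefs above $(1-\eps)^{I-1}$ when senders are observed, nor characterized irrelevance among sets of three or more seeds.

\appendix

\section{Appendix: Agents' beliefs}\label{A:beliefs}

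The lemmas here apply to every seeding and information structure in the paper. In all of these, an informed agent is sure of $G$, and an uninformed agent $j$ knows only $N_{j}$.

\begin{lemma}\label{L:common}
\emph{(i)} If $p\leq\Pr[G\mid N_{j}]$ for all $j$, then $C^{p}(G)=\Omega$.

\emph{(ii)} Let $E$ be $G$ or an event containing $C^{p}(G)$. If $\Pr[E\mid N_{j}]<p$, then $C^{p}(G)\subseteq Y_{j}$.

\emph{(iii)} If every informed agent always assigns probability at least $p$ to $Y^{\ast}$, then $Y^{\ast}\subseteq C^{p}(G)$.

\emph{(iv)} Suppose that $j$ observes only whether she is informed. If $C^{p}(G)\subseteq Y^{\ast}$ and $\Pr[Y^{\ast}\mid Y_{j}]<p$, then $C^{p}(G)=\varnothing$.
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from (\ref{E:evident}), applied to $\Omega$ and to $Y^{\ast}\subseteq G$. In (ii), (\ref{E:fixed}) gives $C^{p}(G)\subseteq B^{p}(E)$, which is disjoint from $N_{j}$. In (iv), it gives $C^{p}(G)\subseteq B^{p}(Y^{\ast})$, which is empty because $\Pr[Y^{\ast}\mid N_{j}]=0$ and $\Pr[Y^{\ast}\mid Y_{j}]<p$.
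\end{proof}

\begin{lemma}\label{L:links}
If $j$ is a seed with certainty, then $\Pr[G\mid N_{j}]\leq\alpha$. If $\eps_{ij}\leq\eps$, then $\Pr[Y_{i}\mid N_{j}]\leq\alpha$. Hence for $p>\alpha$, we have $C^{p}(G)\subseteq Y_{j}$ in the first case, and $C^{p}(G)\subseteq Y_{i}$ implies $C^{p}(G)\subseteq Y_{j}$ in the second.
\end{lemma}

\begin{proof}
Let $E$ be $G$ in the first case and $Y_{i}$ in the second. The event $E\cap N_{j}$ requires that $\theta=g$ and that the link in question fail, so its probability $x$ is at most $\rho\eps$. Since $N_{j}$ also occurs whenever $\theta=b$,
\[
\Pr[E\mid N_{j}]\leq\frac{x}{x+1-\rho}\leq\alpha .
\]
The rest follows from Lemma~\ref{L:common}(ii).
\end{proof}

\section{Appendix: Other information and seedings}\label{A:other}

\subsection{Observed senders}\label{A:records}

The main step is to show that no record makes an informed agent more pessimistic than the seed of a forest.

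\begin{lemma}\label{L:record}
In the setting of Theorem~\ref{T:records}, an agent with any nonempty record of positive probability assigns probability at least $q^{I-1}$ to $Y^{\ast}$.
\end{lemma}

\begin{proof}
Condition on $G$ throughout. Form an undirected graph on $\{0\}\cup\I$ with an \emph{edge} for each linked pair of agents and an edge from $0$ to each seed. This graph is connected. Each edge $e$ has a loss probability $\eps_{e}\leq\eps$ and carries at most two messages.

Attach to each $e$ two independent coins $X_{e}$ and $X_{e}'$, each equal to $0$ with probability $\eps_{e}$ and to $1$ otherwise. The first message on $e$ arrives if $X_{e}=1$, and the second if $X_{e}'=1$. Of two simultaneous messages, the one with the lower-numbered sender counts as first. Each message uses a fresh coin, so the process has the right distribution.\footnote{Using one coin for whichever direction is tried first is a standard device; see McDiarmid (1981).} Call $e$ \emph{open} if $X_{e}=1$ and \emph{closed} otherwise. Let $\tau_{j}$ be the date at which $j$ is first reached. We make three observations.

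(a) A message to an agent who has not been reached by the date it is sent is the first on its edge. By induction on the date, $\tau_{j}$ is the distance from $0$ to $j$ along open edges, and the content of $j$'s messages is determined by the shortest open paths from $0$ to $j$.

(b) The record of $i$ is determined by the coins on the edges at $i$, together with the dates at which her neighbors are first reached and what they receive at those dates. A neighbor $j$ with $\tau_{i}<\tau_{j}<\infty$ delivers a message to $i$ if and only if $X_{ij}=0$ and $X_{ij}'=1$.

(c) Let $u$ be the planner or an informed agent, and let $D$ be a connected component of the open graph that does not contain $0$. Opening one or more edges between $u$ and $D$ informs all of $D$, later than $u$. It changes no shortest open path from $0$ to a node outside $D$, because a path can enter and leave $D$ only through $u$.

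Fix an agent $i$ and a nonempty record. List the agents as $v_{1}=i,v_{2},\dots,v_{I}$, with the neighbors of $i$ coming directly after $i$, so that each $v_{k}$ with $k\geq2$ has an edge $e_{k}$ to the planner or to an earlier agent. If $v_{k}$ is a neighbor of $i$, let $e_{k}$ be her edge to $i$. Let $E_{k}$ be the event that $i$ has the given record and $v_{1},\dots,v_{k}$ are informed. We show that for $k\geq2$,
\begin{equation}\label{E:step}
\Pr[E_{k-1}\setminus E_{k}]\leq\frac{\eps}{q}\Pr[E_{k}].
\end{equation}
This gives $\Pr[E_{k}]\geq q\Pr[E_{k-1}]$ and so $\Pr[E_{I}]\geq q^{I-1}\Pr[E_{1}]$, which is the lemma.

\emph{Case 1: $v_{k}$ is not a neighbor of $i$.} On $E_{k-1}\setminus E_{k}$, the edge $e_{k}$ is closed and all neighbors of $i$ are informed. Open $e_{k}$. By (a)--(c), this informs $v_{k}$ and preserves $i$'s record, so the new outcome is in $E_{k}$. The map is one-to-one and multiplies probabilities by $(1-\eps_{e_{k}})/\eps_{e_{k}}\geq q/\eps$. This proves (\ref{E:step}).

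\emph{Case 2: $v_{k}$ is a neighbor of $i$.} Condition on the coins of all edges not at $i$. These determine the component $D$ of $v_{k}$ in the open graph with $i$ deleted, and the set $F\ni e_{k}$ of edges between $i$ and $D$. Condition also on the remaining coins outside $F$. It suffices to prove (\ref{E:step}) conditionally, and we may assume that some outcome $\omega\in E_{k-1}\setminus E_{k}$ is consistent with the conditioning.

In any such outcome $i$ is informed and $v_{k}$ is not, so $0\notin D$ and all edges in $F$ are closed. The conditional probability of $E_{k-1}\setminus E_{k}$ is thus at most $\prod_{e\in F}\eps_{e}$. Now change the coins of $\omega$ on $F$ in any way such that $e_{k}$ is open and every other $e\in F$ either is open or has $X_{e}=X_{e}'=0$. By (c), all of $D$ is then informed later than $i$, and first receipts outside $D$ are unaffected. By (b), no member of $D$ delivers a message to $i$, so her record is unchanged. The conditional probability of $E_{k}$ is therefore at least
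\[
(1-\eps_{e_{k}})\prod_{e\in F\setminus\{e_{k}\}}\left(1-\eps_{e}+\eps_{e}^{2}\right)\;\geq\;\frac{q}{\eps}\prod_{e\in F}\eps_{e},
\]
because $1-x+x^{2}\geq x$. This proves (\ref{E:step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:records}]
Messages are withheld only from agents who are already informed. So the set of informed agents has the same distribution as when everyone writes to all her neighbors. For $p>\alpha$, Lemma~\ref{L:links} gives $C^{p}(G)\subseteq Y^{\ast}$. An informed agent's belief is an average of beliefs conditional on nonempty records. So for $p\leq q^{I-1}$, Lemmas~\ref{L:record} and~\ref{L:common}(iii) give $Y^{\ast}\subseteq C^{p}(G)$.

With one seed per component, Case 1 of Proposition~\ref{P:formula} applies unchanged. Finally, $\Pr[Y^{\ast}]=\rho q\beta(s)$ is independent of $s$ by Proposition~\ref{P:balanced}.
\end{proof}

\begin{proof}[Proof of Claim \ref{C:example}]
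Every agent has reach $q^{3}(1+2\eps)=p$, and $p<q$. Under either seeding, $\Pr[Y^{\ast}]=\rho qp$, and $C^{p}(G)\subseteq Y^{\ast}$ by Lemma~\ref{L:links}.

Let $4$ be the seed. Nobody writes back to her, so when informed she assigns probability $p$ to $Y^{\ast}$. Agent $2$ is sure of $Y^{\ast}$ if she hears from $3$. If she hears only from $1$, her belief is $1-\eps^{2}/(\eps+q\eps)>q$. Agent $3$ is in the same position. Agent $1$ is sure of $Y^{\ast}$ if she hears from $2$ or $3$. If she hears only from $4$, her belief is
\[
\frac{q^{2}(1+2\eps^{2})}{1-2q^{3}\eps}\geq q^{2}\left(1+2\eps^{2}+2q^{3}\eps\right)\geq q^{2}\left(1+\eps-2\eps^{2}\right)=p,
\]
where we used $2q^{3}+4\eps\geq q^{3}+3\eps\geq1$. By Lemma~\ref{L:common}(iii), $C^{p}(G)=Y^{\ast}$.

Let $1$ be the seed. When she is informed, her belief in $Y^{\ast}$ is $p$ on average. With positive probability a message returns to her from $2$ or $3$, and her belief is then $q>p$. So when no message returns, her belief is below $p$. Since $C^{p}(G)\subseteq B^{p}(Y^{\ast})$, the event $C^{p}(G)$ omits a part of $Y^{\ast}$ that has positive probability.
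\end{proof}

\subsection{Multiple seeds}

\begin{proof}[Proof of Proposition \ref{P:two}]
By observation (a) in Appendix~\ref{A:records}, we may compute who is informed from a random undirected graph on $\I$, in which each pair $ij$ is open with probability $1-\eps_{ij}$. Call its connected components \emph{clusters}.

\emph{Sufficiency.} Let all $\eps_{ij}$ be equal, so that every pair is linked, and let the seeds be $u$ and $v$. For any agent $j$,
\[
\Pr[Y_{j}\mid G]=q\Pr[j\text{'s cluster contains a seed}]+q\eps\Pr[j\text{'s cluster contains both}].
\]
This is largest when $j$ is a seed. By (\ref{E:beliefs}), $\alpha'=\Pr[G\mid N_{u}]=\Pr[G\mid N_{v}]$ is the minimum of $\Pr[G\mid N_{j}]$. Lemma~\ref{L:common} gives $C^{p}(G)=\Omega$ for $p\leq\alpha'$, and $C^{p}(G)\subseteq Y_{u}\cap Y_{v}$ for $p>\alpha'$. For $j\neq u,v$,
\[
\Pr[Y_{u}\cap Y_{v}\cap N_{j}]\leq\rho\eps^{2}\leq\Pr[G\cap N_{u}],
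\]
so $\Pr[Y_{u}\cap Y_{v}\mid N_{j}]\leq\alpha'$, as in Lemma~\ref{L:links}. For $p>\alpha'$, Lemma~\ref{L:common} now shows that $C^{p}(G)$ is $Y^{\ast}$ if $p\leq\min_{j}\Pr[Y^{\ast}\mid Y_{j}]$ and is empty otherwise. By symmetry, the two thresholds and $\Pr[Y^{\ast}]$ are the same for all pairs.

\emph{Necessity.} Let $R$ be the probability that there is only one cluster. Let $d_{uv}$ be the probability that there are exactly two, one containing $u$ and the other $v$. With seeds $u$ and $v$,
\[
\Pr[Y^{\ast}\mid G]=(1-\eps^{2})R+q^{2}d_{uv}.
\]
By Theorem~\ref{T:records}, $C^{p}(G)=Y^{\ast}$ at $p=q^{I-1}$. So if the pair is irrelevant, all the $d_{uv}$ are equal. Regard $R$ as a function of the weights $w_{ij}=-\log\eps_{ij}$ of unordered pairs. Conditioning on whether $uv$ is open shows that $\partial R/\partial w_{uv}=d_{uv}$.

Fix $u\neq v$. We shift weight between them, in the manner of Kelmans (1981). For $k\neq u,v$, let $\sigma_{k}=(w_{uk}+w_{vk})/2$ and $\eta_{k}=(w_{uk}-w_{vk})/2$. For $x\in[0,1]$, let $R(x)$ be the value of $R$ when $w_{uk}$ and $w_{vk}$ are replaced by $\sigma_{k}+x\eta_{k}$ and $\sigma_{k}-x\eta_{k}$. The original network is $x=1$, and
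\[
R'(1)=\sum_{k}\eta_{k}(d_{uk}-d_{vk})=0 .
\]

Now let $D$ range over the clusters of the random graph restricted to $\I\setminus\{u,v\}$, and let $\sigma(D)$ and $\eta(D)$ denote sums over $D$. The probabilities that $D$ has no open edge to $u$ and to $v$ are $a_{D}=e^{-\sigma(D)-x\eta(D)}$ and $b_{D}=e^{-\sigma(D)+x\eta(D)}$, respectively. The whole graph is connected when every $D$ is attached to $u$ or $v$, unless $uv$ is closed and each $D$ is attached to exactly one of them. So
\[
R(x)=\mathbb{E}\Big[\prod_{D}(1-a_{D}b_{D})-\eps_{uv}\prod_{D}(a_{D}+b_{D}-2a_{D}b_{D})\Big].
\]
Here $a_{D}b_{D}$ does not depend on $x$, and $a_{D}+b_{D}=2e^{-\sigma(D)}\cosh(x\eta(D))$. Every factor in the second product is therefore nonnegative and nondecreasing in $x$.

Suppose that some $\eta_{k}\neq0$. Since the network is connected, $\I\setminus\{u,v\}$ has a spanning forest in which each tree contains exactly one agent linked to $u$ or $v$. With positive probability these trees are the clusters $D$. In that event every factor in the second product is positive. The cluster of $k$ has $\eta(D)=\eta_{k}$, so its factor has a positive derivative at $x=1$. Hence $R'(1)<0$, a contradiction. Thus $w_{uk}=w_{vk}$ for all distinct $u,v,k$, and all weights are equal.
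\end{proof}

\subsection{Random seeds}

\begin{proof}[Proof of Proposition \ref{P:random}]
(i) We have $\Pr[Y_{i}]=\rho q\sum_{s}\mu_{s}r_{si}$ and $\Pr[Y^{\ast}]=\rho q\sum_{s}\mu_{s}R_{s}$. The two beliefs in (\ref{E:beliefs}) are smallest at an agent $j$ who attains $m(\mu)$, where they equal $\alpha(\mu)$ and $\beta(\mu)$. Since $m(\mu)\leq1$, we have $\alpha(\mu)\geq\alpha$. For $p\leq\alpha(\mu)$, Lemma~\ref{L:common}(i) applies. For $p>\alpha(\mu)$, Lemma~\ref{L:common}(ii) gives $C^{p}(G)\subseteq Y_{j}$. Paths lead from $j$ to everyone, so Lemma~\ref{L:links} gives $C^{p}(G)\subseteq Y^{\ast}$. Parts (iii) and (iv) of Lemma~\ref{L:common} complete the argument.

(ii) By Proposition~\ref{P:balanced}, $\Pr[Y^{\ast}]$ does not depend on $\mu$, and both thresholds are strictly decreasing functions of $m(\mu)$. A fixed seed has $m=1$. A nondegenerate lottery has $m<1$, because $r_{si}<1$ for $s\neq i$.

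(iii) Here $r_{si}=q^{\ell(s,i)}$, where $\ell$ is distance in the tree. Let $\lambda_{s}=1-(n_{s}-1)q$.\footnote{Up to scale, $\lambda$ is the weighting that defines the magnitude of a tree (Leinster, 2019). The relation between weightings and the minimum of the quadratic form below is studied by Leinster and Meckes (2016).} Root the tree at $i$, and let $c_{s}$ be the number of children of $s$. Then $\lambda_{s}=1-qc_{s}$ for $s\neq i$, and $\lambda_{i}=1+q-qc_{i}$. Every node but $i$ is the child of exactly one node, so
\[
\sum_{s}\lambda_{s}r_{si}=q+\sum_{s}q^{\ell(s,i)}-\sum_{s}c_{s}\,q^{\ell(s,i)+1}=1+q .
\]
Also, $\sum_{s}\lambda_{s}=2+(I-2)\eps$. Let $\nu$ be $\lambda$ scaled to sum to one, and let $m^{\ast}$ be the stated bound. Then $\sum_{s}\nu_{s}r_{si}=m^{\ast}$ for every $i$.

The matrix $r$ is positive definite. Indeed, if each edge is open with probability $q$, then $z^{\top}rz=\mathbb{E}\sum_{D}(\sum_{i\in D}z_{i})^{2}$, where $D$ ranges over clusters, and with positive probability all clusters are singletons. For any lottery $\mu$,
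\[
m(\mu)\geq\mu^{\top}r\mu=m^{\ast}+(\mu-\nu)^{\top}r(\mu-\nu).
\]
So $m(\mu)\geq m^{\ast}$, with equality if and only if $\mu=\nu$. Finally, $\nu$ is a lottery if and only if every $\lambda_{s}$ is nonnegative.
\end{proof}

\subsection{Weak links}

\begin{proof}[Proof of Proposition \ref{P:weak}]
In proving (\ref{E:formula}) and the first sentence of Theorem~\ref{T:main}, we used (\ref{E:reliable}) only to show that $C^{p}(G)\subseteq Y^{\ast}$ for $p>\alpha$. For $p\geq\rho$ this inclusion follows from Lemma~\ref{L:common}(ii), since $\Pr[G\mid N_{j}]<\rho$ for all $j$. This proves the last statement.

For any $p>\alpha$, let $A=\{i:C^{p}(G)\subseteq Y_{i}\}$. By Lemma~\ref{L:links}, $A$ contains the seeds. By Lemma~\ref{L:common}(ii), $\Pr[Y_{A}\mid N_{j}]\geq p$ for all $j\notin A$. So $A$ is $\I$ or an enclave. If no seeding has an enclave, the proof of Theorem~\ref{T:main} therefore goes through.

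Suppose instead that some seeding has an enclave $A$, and let
\[
p=\min_{j\notin A}\Pr[Y_{A}\mid N_{j}]>\alpha .
\]
The events $Y_{A}$ and $Y_{i}$ are increasing in the independent indicators of $G$ and of the open links. Such events are nonnegatively correlated (Harris, 1960). So for all $i\in\I$ and $j\notin A$,
\[
\Pr[Y_{A}\mid Y_{i}]\geq\Pr[Y_{A}]\geq\Pr[Y_{A}\mid N_{j}]\geq p .
\]
Hence $Y_{A}\subseteq B^{p}(Y_{A})\subseteq B^{p}(G)$, and (\ref{E:evident}) gives $Y_{A}\subseteq C^{p}(G)$. For $j\notin A$, the event $C^{p}(G)\cap N_{j}$ thus has positive probability. Under a seeding that includes $j$, it is empty by Lemma~\ref{L:links}. So seeding is not irrelevant.
\end{proof}

\end{document}
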